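\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccosh}{arccosh}

\title{The minimax error of extrapolation from equally spaced samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function that is analytic and bounded in a Bernstein ellipse is known to within $\eps$ at $N+1$ equally spaced points of $[-1,1]$, and its value at a point $x>1$ is wanted. Demanet and Townsend showed that least squares achieves the error $\eps^{\alpha(x)}$, up to logarithms, when $N$ is at least of order $\log^2(1/\eps)$. They left the minimax problem open for smaller $N$. We determine the minimax error for every $N$, $\eps$, and $x$, up to a factor that depends only on the ellipse, and we attain it with an explicit linear extrapolant. At a fixed $x$, the error $\mathcal{O}(\eps^{\alpha(x)})$ is achievable if and only if $N$ is at least of order $\log^{3/2}(1/\eps)$. In particular, the least squares extrapolant is not minimax when the problem is undersampled. For fixed $x$ we also find the error up to a factor $1+o(1)$, except when $\log(1/\eps)/N$ approaches one critical value from below. The leading constant records how higher harmonics alias on the grid.
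\end{abstract}

\section{Introduction}

An analytic function cannot be continued from inexact values without further information, but a bound in a complex neighborhood saves a fixed fraction of the digits. When the values are given on a whole interval, this fraction is a harmonic measure and the resulting power law is known up to a constant~\cite{GH,O3,Tre}. Demanet and Townsend~\cite{DT} reached the same law, up to logarithms, from equally spaced samples whose number is quadratic in the number of digits. This paper finds the best possible accuracy for any number of samples.

\subsection{Setup}

Fix $\rho>1$, and put $\eta=\log\rho$ and $a=(\rho+\rho^{-1})/2$. Let $E_\rho$ be the open ellipse with foci $\pm1$ and semimajor axis $a$, and let $B_\rho(Q)$ consist of the analytic functions on $E_\rho$ that are bounded by $Q$. We are given $N\ge1$, $0<\eps<Q$, and numbers $\tilde f_0,\dots,\tilde f_N$ such that
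\begin{itemize}
\item $f\in B_\rho(Q)$;
\item $|\tilde f_k-f(x_k)|\le\eps$, where $x_k=2k/N-1$.
\end{itemize}
For $x\in I_\rho=[1,a)$ the minimax error is
\[
\E(x)=\inf_{\hat e}\ \sup_{f,\tilde f}\ |f(x)-\hat e(\tilde f_0,\dots,\tilde f_N)|,
\]
where $\hat e$ ranges over all maps, linear or not. Write
\[
L=\log\frac Q\eps,\qquad r(x)=\frac{x+\sqrt{x^2-1}}{\rho},\qquad \alpha(x)=-\frac{\log r(x)}{\eta}.
\]
The main theorem of~\cite{DT} concerns the least squares polynomial of degree $M^*=\lfloor\min(\frac12\sqrt N,L/\eta)\rfloor$. In the \emph{oversampled} case $L/\eta<\frac12\sqrt N$, its error is at most $Q(\eps/Q)^{\alpha(x)}/(1-r(x))$ times a polylogarithmic factor. In the remaining, \emph{undersampled}, case it is at most $Qr(x)^{\sqrt N/2}/(1-r(x))$ times a power of $N$.

\subsection{Main results}

Let $\phi$ map $E_\rho$ conformally onto the unit disk, with $\phi(0)=0$ and $\phi'(0)>0$. Set
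\[
\phi_t(z)=\frac{\phi(z)-\phi(t)}{1-\phi(t)\phi(z)},\qquad s=\log\frac{1+\phi}{1-\phi},\qquad q=\sinh^2 s,\qquad R=\frac1{s'}.
\]
For $0<\beta\le1$, let $\omega_\beta$ be the harmonic measure of $[-\beta,\beta]$ in $E_\rho\setminus[-\beta,\beta]$, extended by $1$ on the slit. Thus $\omega_1=\alpha$ on $I_\rho$. Define
\begin{gather}
K_\beta(t)=\int_t^a\frac{s'(u)\,du}{\sqrt{q(u)-q(\beta)}},\qquad K_\beta=K_\beta(\beta),\qquad
d\mu_\beta(t)=\frac{s'(t)\,dt}{\pi K_\beta\sqrt{q(\beta)-q(t)}}\quad(|t|<\beta),\notag\\
m(\beta)=\frac{K_\beta\,q'(\beta)}2\left[\frac{R(1)}{\sqrt{q(1)-q(\beta)}}-\int_\beta^1\frac{R'(u)\,du}{\sqrt{q(u)-q(\beta)}}\right].\label{eq:m}
\end{gather}
Lemma~\ref{lem:decomp} shows that $\omega_\beta(t)=K_\beta(t)/K_\beta$ for $\beta\le t<a$, that $m>0$, and that
\[
\lambda_*:=\int_0^1m(\beta)\,d\beta=\int_0^1\log\frac1{\phi(t)}\,dt .
\]
The sampling parameters enter through $b\in[0,1)$ and the function $W$, defined by
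\begin{equation}\label{eq:W}
\int_b^1m(\beta)\,d\beta=\min\Big(\frac LN,\lambda_*\Big),\qquad W(z)=N\int_b^1\omega_\beta(z)\,m(\beta)\,d\beta .
\end{equation}
We write $X\asymp Y$ if $X/Y$ lies between two positive constants that depend only on $\rho$. One has $1-b\asymp\min(1,L/N)^2$.

\begin{theorem}\label{thm:main}
For all $N\ge1$, $0<\eps<Q$, and $x\in I_\rho$,
\[
\E(x)\asymp\eps+Q\,\Pi(x)\,e^{-W(x)},\qquad \Pi(x)=\frac{x-1}{\sqrt{(x-1+1/N)(x-b)}} .
\]
The linear extrapolant~\eqref{eq:e} achieves the upper bound.
\end{theorem}

The price of having finitely many samples is measured by $\Delta(x)=L\alpha(x)-W(x)$.

\begin{corollary}\label{cor:N}
For all parameters, $\Delta(x)\asymp\alpha(x)L(1-b)/\sqrt{x-b}$. If $x\in(1,a)$ is fixed and $L/N\to0$, then
\begin{equation}\label{eq:Delta}
\Delta(x)\sim\frac{\pi}{12\eta^4}\,\frac{L^3}{N^2}\sum_{k\in\Z}\frac{\sin\pi\alpha(x)}{\cosh(\pi^2k/\eta)+\cos\pi\alpha(x)} .
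\end{equation}
Let $\eps\to0$ with $Q$ fixed and $N=N(\eps)$. Then
\begin{itemize}
\item at a fixed $x\in(1,a)$, $\E(x)=\eps^{\alpha(x)+o(1)}$ if and only if $N/L\to\infty$;
\item at a fixed $x\in(1,a)$, $\E(x)=\mathcal O(\eps^{\alpha(x)})$ if and only if $L^{3/2}=\mathcal O(N)$;
\item $\E(x)=\mathcal O(\eps^{\alpha(x)})$ uniformly on $I_\rho$ if and only if $L^2=\mathcal O(N)$.
\end{itemize}
\end{corollary}

The leading constant requires one more object. For $0\le\theta<1$, let $\Lambda(\theta)$ be the set of odd $j\ge3$ with $\dist(j\theta,2\Z)<\theta$. These are the harmonics of $\cos\pi\theta k$ that alias, for integer $k$, to a frequency below $\pi\theta$. Put
\begin{equation}\label{eq:A}
A(\theta)=\sup\Big\{a_1:\ \Big|a_1\cos u+\sum_{j\in\Lambda(\theta)}a_j\cos ju\Big|\le1\text{ for all real }u\Big\},
\end{equation}
where the sums are finite and real. Then $A(0)=1$ and $1\le A\le4/\pi$.

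Suppose that $L/N\to\lambda\in[0,\lambda_*)$, so that $b\to b_0\in(0,1]$. Let $\Omega=E_\rho\setminus[-b_0,b_0]$ and $\omega=\omega_{b_0}$. Let $g_\Omega$ be the Green function of $\Omega$, taken to be $0$ when the pole is on the boundary. Set
\[
\mu=N\int_b^1\mu_\beta\,m(\beta)\,d\beta,\qquad \theta(t)=2\int_{b_0}^1\frac{d\mu_\beta}{dt}(t)\,m(\beta)\,d\beta\quad(|t|<b_0),
\]
and write $\|\mu\|$ for the mass of $\mu$. Let $V$ be the bounded harmonic function in $\Omega$ with boundary values $\log(2/A(\theta(t)))$ on the slit and $0$ on the ellipse. Finally, choose $\zeta\in[-a,-b_0]$ with
\begin{equation}\label{eq:zeta}
\omega(\zeta)\equiv\|\mu\|-\omega(1)+\int\log\frac2{A(\theta)}\,d\mu_{b_0}\pmod 1 .
\end{equation}

\begin{theorem}\label{thm:sharp}
Fix $x\in(1,a)$ and let $N,L\to\infty$.
\begin{itemize}
\item If $L/N\to\lambda\in[0,\lambda_*)$, then
\[
\E(x)\sim Q\exp\Big(-W(x)-V(x)-\tfrac12g_\Omega(x,1)-\tfrac12g_\Omega(x,-1)-g_\Omega(x,\zeta)\Big).
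\]
\item If $L\ge\lambda_*N$, then $\E(x)\sim Q\sqrt{\phi_1(x)\phi_{-1}(x)}\,e^{-W(x)}$.
\end{itemize}
\end{theorem}

For $\lambda=0$ the first formula reduces to $\E(x)\sim Q\,(\eps/2Q)^{\alpha(x)}e^{\Delta(x)-g_\Omega(x,\zeta)}$. The term containing $\zeta$ oscillates with the fractional part of $\|\mu\|$.

\subsection{Discussion}

At a fixed $x\in(1,a)$ there are three regimes.
\begin{itemize}
\item {\em $N$ at least of order $L^{3/2}$.} The grid is as good as the whole interval, up to a constant. Neither logarithms nor the factor $1/(1-r)$ occur. (The example in~\cite{DT} that exhibits this factor is unbounded in $E_\rho$.)
\item {\em $N$ above $L/\lambda_*$ but of smaller order than $L^{3/2}$.} The error is larger by a factor $e^{\Delta}$ with $\Delta$ of order $L^3/N^2$.
\item {\em $N\le L/\lambda_*$.} The perturbations are asymptotically harmless, and the error is geometrically small in $N$.
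\end{itemize}

The question whether least squares is minimax in the undersampled case is raised in~\cite{DT}, and the answer is no. Let $M=M^*$ and take exact samples of $f=QT_{M+1}/T_{M+1}(a)\in B_\rho(Q)$, where $T_n$ is the Chebyshev polynomial. The residual of the fit is orthogonal on the grid to all polynomials of degree at most $M$, so its zeros lie in $[-1,1]$. Its modulus at $x$ is therefore at least $Q2^M\rho^{-M-1}(x-1)^{M+1}\ge Qe^{-C_x\sqrt N}$. On the other hand, $\E(x)\le CQe^{-c_x\min(L,N)}$ by Theorem~\ref{thm:main}. The ratio of the two tends to infinity whenever $N\to\infty$ and $L/\sqrt N\to\infty$.

The closest earlier work, besides~\cite{DT}, is that of Osipenko. He solved the problem for exact data~\cite{O1}, and he studied the best methods for inexact data at finitely many real points, showing that some of the points can be superfluous~\cite{O2}. We know of no estimate in that literature of how the error depends jointly on $N$ and $\eps$ for an equally spaced grid. The growth of polynomials bounded on such a grid was studied by Coppersmith and Rivlin~\cite{CR} and Rakhmanov~\cite{R2}. It underlies the stability results of~\cite{AS,PTK} on $[-1,1]$ itself.

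One case is not settled completely. When $L/N\to\lambda_*$ from below, we know $\E(x)$ only up to the constants of Theorem~\ref{thm:main}. We also have no closed form for $A(\theta)$.

\subsection{Auxiliary results and their sources}

\begin{itemize}
\item Lemmas~\ref{lem:decomp} and~\ref{lem:est} solve a constrained equilibrium problem for the Green kernel. Constrained problems are due to Rakhmanov~\cite{R1}; see also~\cite{DS}. Writing the solution as an integral of equilibrium measures follows~\cite{BR,R2}.
\item Lemma~\ref{lem:centroid} replaces a potential by a Blaschke product with bounded loss. Placing the zeros at centroids is Totik's device~\cite{Tot}.
\item Theorem~\ref{thm:sharp} has the shape of Widom's asymptotics~\cite{Wid}. Its proof uses a lemma of Robinson~\cite{Rob}, and almost analytic extensions in the spirit of~\cite{MM}.
\end{itemize}

\subsection{Notation and background material}

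By scaling we take $Q=1$ from now on, so $\eps=e^{-L}$. We write $h=1/N$ and $y=\im z$. In Sections~\ref{sec:eq}--\ref{sec:extrap}, the constants $c,C>0$ depend only on $\rho$. The Green function of $E_\rho$ is $g(z,t)=-\log|\phi_t(z)|$, and $G^\tau(z)=\int g(z,t)\,d\tau(t)$. Since $\phi$ extends conformally across the ellipse,
\begin{equation}\label{eq:ell}
\phi_t(z)=(z-t)e^{\ell(z,t)},
\end{equation}
where $\ell$ is analytic near $\overline{E_\rho}\times[-1,1]$ and real for real arguments. We put
\[
d\sigma=\tfrac N2\,dt\ \text{ on }[-1,1],\qquad B=\prod_{k=0}^N\phi_{x_k},\qquad S(z)=\tfrac{\pi N}2(z+1),\qquad S'=\tfrac{\pi N}2 .
\]
Thus $S(x_k)=\pi k$. Call $f$ \emph{feasible} if $f\in B_\rho(1)$ and $|f(x_k)|\le\eps$ for all $k$. The following duality is standard~\cite{MR,O2}.

\begin{lemma}\label{lem:dual}
$\E(x)=\max\{|f(x)|:f\text{ feasible}\}$, and the maximum is attained by a function that is real on the real axis.
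\end{lemma}
\begin{proof}
The maximum exists by Montel's theorem. After a rotation making $f(x)\ge0$, we may average $f$ with $f^*(z)=\overline{f(\bar z)}$. Both $f$ and $-f$ are compatible with zero data, which gives the lower bound. For the upper bound, embed $H^\infty(E_\rho)$ in $H^\infty\oplus\mathbb C^{N+1}$ by $f\mapsto(f,(f(x_k))_k)$, with the norm $\max(\|f\|_\infty,\eps^{-1}\max_k|f(x_k)|)$. The Hahn--Banach theorem gives $f(x)=\mathcal L(f)+\sum c_kf(x_k)$ with $\|\mathcal L\|+\eps\sum|c_k|$ equal to the maximum. Take $\hat e=\sum c_k\tilde f_k$.
\end{proof}

\subsection{Structure of the paper}

Section~\ref{sec:eq} identifies $W$ as a potential, and Section~\ref{sec:bl} compares potentials with Blaschke products. Section~\ref{sec:extrap} constructs the extrapolant and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:N}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. The appendix contains two short extremal lemmas.

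\section{Where are the samples too sparse?}\label{sec:eq}

We split $\sigma$ into the part $\mu$, which is enough to hold a function at the level $\eps$, and a surplus $\nu$. The surplus lives on $[-b,b]$, and outside that interval every sample is needed.

\begin{lemma}\label{lem:decomp}
We have $G^{\mu_\beta}=\omega_\beta$, and $\omega_\beta(t)=K_\beta(t)/K_\beta$ for $\beta\le t<a$. Moreover,
\begin{equation}\label{eq:msize}
\frac{m(\beta)}{K_\beta}\asymp\frac{\beta}{\sqrt{1-\beta^2}},\qquad K_\beta\asymp\log\frac2\beta,\qquad \int_0^1\mu_\beta\,m(\beta)\,d\beta=\frac{dt}2\ \text{ on }[-1,1],
\end{equation}
and $\int_0^1m=\int_0^1\log(1/\phi)$.
\end{lemma}
\begin{proof}
The map $s$ takes $E_\rho$ to the strip $|\im s|<\pi/2$. On the upper half of the strip, consider the Schwarz--Christoffel integral $\int_s^{+\infty}(\sinh^2u-q(\beta))^{-1/2}du$. Its real part is $0$ on the top edge and $K_\beta$ on the image of the slit, and it has zero normal derivative on the rest of the real axis. So its real part is $K_\beta\omega_\beta$. The jump of the normal derivative across the slit gives $G^{\mu_\beta}=\omega_\beta$.

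The number $2R(t)$ is the largest value of $|\psi'(0)|$ over analytic maps $\psi$ of the disk into $E_\rho$ with $\psi(0)=t$. As $E_\rho$ is convex, convex combinations of such maps show that $R$ is concave. It is also even and smooth, so $0\le-R'(u)\le Cu$ on $[0,1]$. On $[0,(1+a)/2]$ we have $s'\asymp1$ and $q'(u)\asymp u$, hence $q(u)-q(\beta)\asymp u^2-\beta^2$. This gives the estimate for $K_\beta$. It also shows that the first term in the bracket of~\eqref{eq:m} is $\asymp(1-\beta^2)^{-1/2}$ and that the second contributes between $0$ and $C\sqrt{1-\beta^2}$.

For $0\le t<u\le 1$ we have $\int_t^u q'(\beta)[(q(u)-q(\beta))(q(\beta)-q(t))]^{-1/2}d\beta=\pi$. By Fubini's theorem, the density of $\int\mu_\beta m\,d\beta$ at $\pm t$ is $\frac12s'(t)[R(1)-\int_t^1R']=\frac12$. The last claim follows by evaluating the potentials at $0$.
\end{proof}

By~\eqref{eq:msize}, $\int_b^1m\asymp\sqrt{1-b}$, so $1-b\asymp\min(1,L/N)^2$. With $\mu=N\int_b^1\mu_\beta m\,d\beta$ and $\nu=\sigma-\mu\ge0$, we have
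\begin{equation}\label{eq:Wbasic}
W=G^\mu=G^\sigma-G^\nu,\qquad W\le L\omega_1,\qquad W=L\text{ on }[-b,b]\text{ if }b>0 .
\end{equation}

\begin{lemma}\label{lem:est}
The measure $\nu$ is supported on $[-b,b]$, and the densities satisfy
\begin{equation}\label{eq:dens}
\mu'(t)\asymp N\sqrt{\frac{1-b}{2-b-|t|}}\quad(|t|<1),\qquad \nu'(t)\asymp N\sqrt{\frac{b^2-t^2}{1-t^2}}\quad(|t|<b).
\end{equation}
For $b\le|t|\le1$ and $x\in I_\rho$,
\begin{gather}
L-W(t)\ge cN\frac{(t^2-b^2)^{3/2}}{(1-b^2)^{1/2}},\qquad L-W(t)\le CN(|t|-b)\ \text{ if }b>0,\label{eq:gap}\\
W(1)-W(x)\le CN\sqrt{(1-b)(x-1)}.\label{eq:end}
\end{gather}
\end{lemma}
\begin{proof}
By~\eqref{eq:msize}, $m(\beta)\,d\mu_\beta/dt\asymp\beta[(1-\beta^2)(\beta^2-t^2)]^{-1/2}$. For $|t|<b$, the integrals of the right side over $(b,1)$ and $(|t|,b)$ are $\arcsin\sqrt{(1-b^2)/(1-t^2)}$ and $\arcsin\sqrt{(b^2-t^2)/(1-t^2)}$. For $|t|>b$ we have $\mu'=N/2$. This proves~\eqref{eq:dens}.

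For $b\le t\le1$ we have $L-W(t)\ge N\int_b^t(1-\omega_\beta(t))m(\beta)\,d\beta$, with equality if $b>0$. Here
\begin{equation}\label{eq:oneminus}
1-\omega_\beta(t)=\frac1{K_\beta}\int_\beta^t\frac{s'(u)\,du}{\sqrt{q(u)-q(\beta)}}\asymp\frac{\arccosh(t/\beta)}{K_\beta}.
\end{equation}
Now~\eqref{eq:gap} follows from~\eqref{eq:msize} and $\sqrt{t^2-\beta^2}\le\arccosh(t/\beta)\le\sqrt{t^2-\beta^2}/\beta$.

Finally, $d\mu_1=dt/(\pi\eta\sqrt{1-t^2})$, so $\mu\le CN\sqrt{1-b}\,\mu_1$. Since $g(1,t)\ge g(x,t)$ for $t\le1$, we get $W(1)-W(x)\le CN\sqrt{1-b}\,(1-\alpha(x))$. This gives~\eqref{eq:end}.
\end{proof}

\section{How closely can a Blaschke product follow a potential?}\label{sec:bl}

We begin with the product over the whole grid.

\begin{lemma}\label{lem:grid}
We have $|B|\le Ce^{-G^\sigma}$ in $E_\rho$, and, for $x\in I_\rho$ with $x>1$,
\begin{equation}\label{eq:B}
|B(x)|\asymp\frac{x-1}{\sqrt{x-1+h}}\,e^{-G^\sigma(x)},\qquad |B'(x_k)|\asymp N\sqrt{1-|x_k|+h}\;e^{-G^\sigma(x_k)} .
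\end{equation}
There is a function $D_N$, analytic in $E_\rho$ off the real rays $|t|\ge1$ and bounded by $C$ for $|\re z|\le1$, such that
\begin{equation}\label{eq:DN}
|B|e^{G^\sigma}=|1-e^{2iS}|\,|D_N|\qquad(y>0).
\end{equation}
Let $D=|\phi_1\phi_{-1}|^{1/2}$. As $N\to\infty$, $|B|e^{G^\sigma}\to D$ locally uniformly in $E_\rho\setminus[-1,1]$, and $D_N\to D$ uniformly on $(-1,1)$.
\end{lemma}
\begin{proof}
By the trapezium rule,
\[
\ell_N(z):=\sum_k\ell(z,x_k)-\int\ell(z,t)\,d\sigma(t)=\tfrac12\ell(z,1)+\tfrac12\ell(z,-1)+\mathcal O(h).
\]
Put $u=N(z+1)/2$, $v=u-N$, and $\Gamma^*(u)=\Gamma(u+1)e^uu^{-u}/\sqrt{2\pi}$. We have $\prod_{k}(u-k)=\Gamma(u+1)/\Gamma(v)$ and $\int_0^N\log(u-t)\,dt=u\log u-v\log v-N$. Therefore
\[
|B|e^{G^\sigma}=\Big|(z-1)\frac{\Gamma^*(u)}{\Gamma^*(v)}e^{\ell_N}\Big|\qquad(z\notin(-\infty,1]).
\]
The reflection formula for $\Gamma$ turns this into~\eqref{eq:DN}, with $D_N=\frac2N\Gamma^*(u)\Gamma^*(-v)e^{\ell_N}$. By continuity, $|B'(x_k)|e^{G^\sigma(x_k)}=\pi ND_N(x_k)$. Stirling's formula gives $|\Gamma^*(u)|\asymp\sqrt{1+|u|}$ for $\re u\ge0$, and $\Gamma^*(u)\sim\sqrt u$ as $u\to\infty$ in any closed sector that omits the negative axis. All the claims follow, using the symmetry $z\mapsto-z$ and the estimate $|D_N|\asymp\sqrt{|1-z^2|+h}$ for $|\re z|\le1$.
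\end{proof}

Let $\tau$ be a finite measure with a density on an interval $J\subset[-1,1]$. Starting from the right end, cut $J$ into cells $J_1,\dots,J_p$ of mass $1$, except that $0<\tau(J_p)\le1$. Let $t_i$ be the centroid of $\tau$ on $J_i$, and put $B_\tau=\prod_i\phi_{t_i}$.

\begin{lemma}\label{lem:centroid}
Suppose that the density of $\tau$ is $\asymp d^{1/2}$ or $\asymp d^{-1/2}$, where $d$ is positive and concave in the interior of $J$. Then
\[
c\dist(z,J)^4\le|B_\tau(z)|e^{G^\tau(z)}\le C\quad(z\in E_\rho),\qquad |B_\tau(x)|e^{G^\tau(x)}\ge c|x-t_p|,
\]
the second for real $x\in E_\rho$ outside the interior of $J$.
\end{lemma}
\begin{proof}
Let $I\subset I'\subset J$ be intervals. Concavity gives $d(t)\ge(\sup_{I'}d)\dist(t,\partial I)/|I'|$ on $I$. Hence
\begin{equation}\label{eq:reg}
c\,(|I|/|I'|)^{3/2}\le\tau(I)/\tau(I')\le C(|I|/|I'|)^{1/2}.
\end{equation}
Let $\delta_i=\int_{J_i}(\log|z-t_i|-\log|z-t|)\,d\tau(t)$. Linear terms integrate to zero about a centroid, so the function $\ell$ in~\eqref{eq:ell} contributes only $\mathcal O(\sum|J_i|^2)$. Thus
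\[
\log|B_\tau(z)|+G^\tau(z)=\sum_i\delta_i-(1-\tau(J_p))\,g(z,t_p)+\mathcal O(1).
\]
The middle term contributes between $\log|z-t_p|-C$ and $0$. For real $z$ outside the interior of $J$, Jensen's inequality gives $\delta_i\ge0$. This proves the second claim.

In general, let $J_j$ contain the point of $J$ nearest to $z$. Consider the cells on one side of $J_j$ with $2^l<|i-j|\le2^{l+1}$, where $l\ge0$. Let $I$ be the union of the first $2^l$ cells on that side, and $I'$ the union of the first $2^{l+1}$, or of as many as exist. By~\eqref{eq:reg}, $\dist(z,J_i)\ge|I|\ge c|I'|$ and $|J_i|\le C2^{-2l/3}|I'|$. Taylor's formula gives $|\delta_i|\le|J_i|^2/\dist(z,J_i)^2$, so these cells contribute $\mathcal O(2^{-2l/3})$, which is summable in $l$. For the at most three cells with $|i-j|\le1$,
\[
\log\dist(z,J)-C\le\delta_i\le\int_{J_i}\log\Big(1+\frac{|J_i|}{|z-t|}\Big)d\tau(t)\le C,
\]
where the last step uses the upper bound in~\eqref{eq:reg}. This proves the first claim.
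\end{proof}

By~\eqref{eq:dens}, the lemma applies to $\mu$ and to $\nu$. Both measures are even, so $t_p\le0$ for both.

\section{Minimax extrapolation with deterministic perturbations}\label{sec:extrap}

Throughout this section $T=N(1-b)$ and $X=N(x-1)$, so that $\Pi(x)=X/\sqrt{(1+X)(X+T)}$. By~\eqref{eq:gap},
\begin{equation}\label{eq:cT}
L-W(t)\ge cT\qquad\text{for }(1+b)/2\le|t|\le1.
\end{equation}

\subsection{The extrapolant and its error}

Let $H=B_\nu$, with $H=1$ if $b=0$. Define $e(1)=\tilde f_N$ and, for $1<x<a$,
\begin{equation}\label{eq:e}
e(x)=\sum_{k=0}^Nc_k\tilde f_k,\qquad c_k=-\frac{B(x)}{H(x)}\,\frac{H(x_k)}{B'(x_k)}\,\frac{\phi_x'(x_k)}{\phi_x(x_k)} .
\end{equation}
Integrate $(fH/B)\,\phi_x'/\phi_x$ over the curve $|\phi_x|=\varrho$ and let $\varrho\uparrow1$. Since $|B|$ and $|H|$ tend to $1$ on the ellipse, the residue theorem gives
\begin{equation}\label{eq:err}
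|f(x)-e(x)|\le|B(x)/H(x)|+\eps\sum_k|c_k| .
\end{equation}
We have $|\phi_x'(x_k)/\phi_x(x_k)|\le C/(x-x_k)$. Lemmas~\ref{lem:grid} and~\ref{lem:centroid} give
\begin{equation}\label{eq:res}
\Big|\frac{B(x)}{H(x)}\Big|\le C\sqrt{x-b}\;\Pi(x)e^{-W(x)},\qquad
\eps\Big|\frac{H(x_k)}{B'(x_k)}\Big|\le\frac{Ch\,e^{W(x_k)-L}}{\sqrt{1-|x_k|+h}} .
\end{equation}
As $W\le L$, the first term of~\eqref{eq:err} and the nodes $x_k<0$ contribute at most $C\Pi(x)e^{-W(x)}$. For $x_{N-j}\ge0$,
\[
\eps|c_{N-j}|\le C\,\Pi(x)e^{-W(x)}\,w_j,\qquad w_j=\frac{\sqrt{X+T}\;e^{W(x_{N-j})-L}}{\sqrt{1+j}\,(X+j)} .
\]

We claim that $\sum_{j\ge1}w_j\le C$. If $X\ge T$, this follows from $\sum_{j\ge1}j^{-1/2}(X+j)^{-1}\le\pi/\sqrt X$. If $X<T$, the terms with $j>T/4$ sum to at most $C\sqrt T\sum_{j>T/4}j^{-3/2}\le C$. By~\eqref{eq:cT}, the others sum to at most $C\sqrt Te^{-cT}\le C$.

It remains to treat $j=0$. If $X\ge1/(1+T)$, then $w_0\le(1+T)^{3/2}e^{-cT}\le C$. Otherwise $XT<1$, and~\eqref{eq:end} gives
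\[
\eps|c_N|\le C\eps\,e^{W(1)-W(x)}\le C\eps\,e^{C\sqrt{XT}}\le C\eps .
\]
Hence $|f(x)-e(x)|\le C(\eps+\Pi(x)e^{-W(x)})$, which is the upper bound in Theorem~\ref{thm:main}.

\subsection{A function that hides between the samples}

\begin{lemma}\label{lem:f0}
If $b>0$, there is $f_0\in B_\rho(1)$ such that $|f_0(x_k)|\le C\eps$ for all $k$ and
\[
c|y|^{10}\le|f_0(z)|e^{W(z)}\le C\quad(z\in E_\rho),\qquad |f_0(x)|\ge c\,\Pi(x)e^{-W(x)}\quad(x\in I_\rho).
\]
\end{lemma}
\begin{proof}
Let $T_0$ be a large constant that depends only on $\rho$. If $T\le T_0$, take $f_0=B_\mu$. Then $W\ge L-C$ on $[-1,1]$ by~\eqref{eq:gap}, and Lemma~\ref{lem:centroid} gives everything.

Let $T>T_0$. If $b\ge1/2$, let $\tau_0$ be the uniform measure of mass $1/2$ on $[2b-1,b]$. Otherwise let $\tau_0=0$. Put $\tau=\mu|_{[0,1-h]}-\tau_0$. On its support $\tau_0$ has density $N/(2T)$, while $\mu'\asymp N$ there. So for large $T_0$ the density of $\tau$ lies between $\mu'/2$ and $\mu'$, and Lemma~\ref{lem:centroid} applies. Also $\tau([0,\frac12])\ge cN\sqrt{1-b}>1$, so $t_p\le\frac12$. Define
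\[
F=\phi_1B_\tau,\qquad f_0(z)=F(z)F(-z).
\]
A uniform measure of mass $1/2$ on an interval $I\subset[-1,1]$ has potential $-\frac12\log(\dist(z,I)+|I|)+\mathcal O(1)$. Apply this to $\mu|_{[1-h,1]}$ and to $\tau_0$. We get
\[
|\phi_1(z)|e^{-G^\tau(z)}\asymp\Pi(z)\,e^{-G^{\mu|_{[0,1]}}(z)},\qquad \Pi(z)=\frac{|z-1|}{\sqrt{(|z-1|+h)(|z-1|+1-b)}} .
\]
Since $c|z-1|\le\Pi(z)\le1$, Lemma~\ref{lem:centroid} gives the displayed bounds on $f_0$.

On $[b,1-h]$ the density of $\tau$ is $N/2$, so the cells contained in that interval are $[x_k-h,x_k+h]$, with centroids $x_k$. Thus $f_0$ vanishes at every node with $|x_k|\ge b+h$. At the other nodes $W\ge L-C$ by~\eqref{eq:gap}, so $|f_0(x_k)|\le C\eps$.
\end{proof}

The constant function $\eps$ is feasible. So is $f_0/C$ if $b>0$. If $b=0$, we use the feasible function $B$ and~\eqref{eq:B} instead. Lemma~\ref{lem:dual} now gives the lower bound, and Theorem~\ref{thm:main} is proved. \qed

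\subsection{How many samples are needed?}

We prove Corollary~\ref{cor:N}. If $L\le\lambda_*N$, then
\begin{equation}\label{eq:Dint}
\Delta(x)=N\int_b^1(\alpha(x)-\omega_\beta(x))\,m(\beta)\,d\beta .
\end{equation}
Write $x=\cosh\xi$ with $\xi>0$, and $\beta=\cos\vartheta_\beta$. The function $\omega_1-\omega_\beta$ is even, is harmonic in $E_\rho\setminus[-1,1]$, and vanishes on the ellipse. In the coordinates $z=\cosh(\xi+i\vartheta)$, the Poisson formula for the strip $0<\xi<\eta$ reads
\begin{gather*}
\alpha(x)-\omega_\beta(x)=\int_{-\vartheta_\beta}^{\vartheta_\beta}(1-\omega_\beta(\cos\vartheta))\,\mathcal P(\vartheta)\,d\vartheta,\\
\mathcal P(\vartheta)=\frac1{2\eta}\sum_{k\in\Z}\frac{\sin\pi\alpha(x)}{\cosh(\pi(\vartheta+k\pi)/\eta)+\cos\pi\alpha(x)}\asymp\frac{\alpha(x)\,\xi}{\xi^2+\vartheta^2}\qquad(|\vartheta|\le\pi/2).
\end{gather*}
For $\beta\ge1/2$, \eqref{eq:oneminus} gives $1-\omega_\beta(\cos\vartheta)\asymp(\vartheta_\beta^2-\vartheta^2)^{1/2}$. Therefore
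\[
\alpha(x)-\omega_\beta(x)\asymp\alpha(x)\frac{\vartheta_\beta^2}{\xi+\vartheta_\beta}\asymp\alpha(x)\frac{1-\beta}{\sqrt{x-\beta}} .
\]
This extends to $\beta<1/2$ because $0\le\omega_\beta\le\omega_{1/2}$, and to $x=1$ by continuity. The right side decreases in $\beta$, which bounds~\eqref{eq:Dint} from above. Integrating only over $[(1+b)/2,(3+b)/4]$ bounds it from below. We obtain $\Delta\asymp\alpha L(1-b)/\sqrt{x-b}$. Raising $L$ beyond $\lambda_*N$ adds $\alpha(L-\lambda_*N)$ to $\Delta$ and leaves $b=0$, so the estimate persists.

Comparing the two expressions for the density of $\mu_1$ at $t=1$ gives $s'(1)/(K_1\sqrt{q'(1)})=1/(\eta\sqrt2)$. Hence, as $\beta\to1$, \eqref{eq:m} and~\eqref{eq:oneminus} yield
\[
m(\beta)\sim\frac\eta{\sqrt{2(1-\beta)}},\qquad 1-\omega_\beta(\cos\vartheta)\sim\frac{(\vartheta_\beta^2-\vartheta^2)^{1/2}}\eta,\qquad \alpha(x)-\omega_\beta(x)\sim\frac{\pi\mathcal P(0)}\eta(1-\beta),
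\]
the second uniformly in $\vartheta$. So $1-b\sim L^2/(2\eta^2N^2)$ as $L/N\to0$, and~\eqref{eq:Dint} gives~\eqref{eq:Delta}.

At a fixed $x$, Theorem~\ref{thm:main} says that $\E(x)/\eps^{\alpha(x)}$ is comparable to $e^{\Delta}$, and $\Delta$ is comparable to $L\min(1,L/N)^2$. This gives the first two equivalences. For the third, $\Delta\le CL^2/N$ on all of $I_\rho$. Conversely, suppose that $L^2/N\to\infty$ along a sequence. At $x=1+(a-1)(1-b)/2$ we then have $\Pi(x)\ge c$ and $\Delta(x)\ge c\min(L,L^2/N)\to\infty$. \qed

\section{What is the leading constant?}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. Constants may depend on $x$, $\lambda$, and auxiliary choices, but not on $N$.

The second part is immediate. If $L\ge\lambda_*N$, then $b=0$ and $H=1$. By~\eqref{eq:err}, \eqref{eq:res}, and~\eqref{eq:gap},
\[
1\le\frac{\E(x)}{|B(x)|}\le1+Ch\sum_k\frac{e^{-cN|x_k|^3}}{\sqrt{1-|x_k|+h}}\longrightarrow1,
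\]
and Lemma~\ref{lem:grid} applies. From now on $L/N\to\lambda<\lambda_*$.

\subsection{Flux, phase, and extension off the axis}

As a function of the right side of~\eqref{eq:zeta}, $g_\Omega(x,\zeta)$ is continuous and periodic, because it vanishes at both ends of $[-a,-b_0]$. It suffices to prove the theorem along a subsequence of any given sequence. So we may assume that $\|\mu\|\to\kappa$ modulo $1$ and define $\zeta$ with $\kappa$ in place of $\|\mu\|$. Put
\[
U=V+\tfrac12g_\Omega(\cdot,1)+\tfrac12g_\Omega(\cdot,-1).
\]
We must show that $\E(x)e^{W(x)}\to e^{-U(x)-g_\Omega(x,\zeta)}$.

For $u$ harmonic near the ellipse, let $\fl(u)=-\frac1{2\pi}\oint\partial_nu$ be its flux through a nearby curve, with $n$ the outward normal. Then $\fl(G^\tau)=\|\tau\|$ and $\fl(\log D)=-1$. By Green's identity, $\fl(g_\Omega(\cdot,t))=1-\omega(t)$ for $t\in\Omega$ and $\fl(V)=\int V\,d\mu_{b_0}$. Condition~\eqref{eq:zeta} thus says that
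\begin{equation}\label{eq:flux}
\fl\big(U+g_\Omega(\cdot,\zeta)\big)\equiv-\kappa\pmod1 .
\end{equation}
A harmonic function in $\Omega$ with integer flux is the logarithm of the modulus of an analytic function. If it also has logarithmic singularities of integer order, the same holds with a meromorphic function.

The function $L-W$ is positive and harmonic for $y>0$, and it vanishes on $(-b,b)$. By reflection there is a function $\varphi$, analytic in $E_\rho$ off the real rays $|t|\ge b$ and real on $(-b,b)$, with $\im\varphi=L-W$ for $y>0$. It is unique up to a real constant, and $\varphi'=\pi\mu'$ on $(-b,b)$. Write
\[
\im\varphi(z)=S'y\,\theta_N(z),\qquad\text{so that}\qquad e^{-W}=\eps\,e^{S'|y|\theta_N}.
\]
By~\eqref{eq:W}, $(L-W)/N$ converges uniformly, and therefore $\varphi'/S'$ converges locally uniformly. Hence, on compact subsets of $(-b_0,b_0)$, $\theta_N(t+iy)$ is as close as we like to $\theta(t)$ when $N$ is large and $|y|$ is small. By~\eqref{eq:Wbasic}, $L-W\to\infty$ at every nonreal point. If $\lambda=0$, then $\theta\equiv0$. If $\lambda>0$, then $\theta$ is real-analytic, and by~\eqref{eq:dens} it is nonconstant with values in $(0,1)$.

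For $\chi\in C_c^\infty(-b_0,b_0)$ we use the extension
\[
\tilde\chi(t+iy)=\chi_0(y)\sum_{n=0}^{10}\chi^{(n)}(t)\frac{(iy)^n}{n!},\qquad|\db\tilde\chi|\le C|y|^{10}.
\]
Here $\chi_0$ is a smooth cutoff that equals $1$ near $0$. Its support is independent of $N$ and is as small as needed.

\subsection{The upper bound}

Let $f=f_N$ be the real extremal function of Lemma~\ref{lem:dual}.

\medskip\noindent\emph{Step 1: a limit function.}
Put $F=fH/B$. By~\eqref{eq:res} and~\eqref{eq:gap}, its residues $r_k$ satisfy $\sum|r_k|\le C$, and $\sum_{|x_k|>b_0+\delta}|r_k|\to0$ for every $\delta>0$. By the maximum principle, $F-\sum r_k/(z-x_k)$ is bounded by $C$. So $|F|\le C/\dist(z,[-1,1])$, and a subsequence converges off $[-1,1]$ to a function $F_\infty$ that is analytic in all of $\Omega$. The two-constants theorem, applied to $F$ near the ellipse, shows that $\limsup|F_\infty|\le1$ there.

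The function $v_H=\log|H|+G^\nu$ is harmonic off $[-b,b]$ and zero on the ellipse. By Lemma~\ref{lem:centroid}, a subsequence converges to a harmonic function $v_\infty$ in $\Omega$ that is zero on the ellipse. Since $\|\nu\|=N-\|\mu\|$, we have $\fl(v_\infty)\equiv-\kappa$. Now $|f|e^W=|F|\,|B|e^{G^\sigma}e^{-v_H}$, so
\begin{equation}\label{eq:apriori}
|f|e^W\le C|y|^{-5},\qquad |f|e^W\to e^v\ \text{ off }[-1,1],\qquad v=\log|F_\infty|-v_\infty+\log D .
\end{equation}
The function $v$ is subharmonic in $\Omega$. We may assume that $F_\infty\not\equiv0$.

\medskip\noindent\emph{Step 2: the size of $v$ at the slit.}
Let $t_0\in(-b_0,b_0)$. We claim that
\begin{equation}\label{eq:bdry}
\limsup_{z\to t_0}e^{v(z)}\le\frac2\pi,\qquad\text{and}\qquad\limsup_{z\to t_0}e^{v(z)}\le\frac{A(\theta(t_0))}2\ \text{ if $\lambda=0$ or $\theta(t_0)$ is irrational.}
\end{equation}
For $y>0$ let $\psi_N=\eps^{-1}fe^{i\varphi}$. Then $|\psi_N|=|f|e^W$, so a subsequence converges to an analytic function $\psi$ with $|\psi|=e^v\le C|y|^{-5}$. It has a distributional boundary value $\psi_+$; see~\cite[Sec.~3.1]{Hor}.

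Let $\chi\ge0$ be smooth and supported in a small interval $J$ about $t_0$. For $Y$ analytic near the support of $\tilde\chi$ and any odd $l$, the Cauchy--Pompeiu formula gives
\begin{equation}\label{eq:CP}
\Sigma(Y):=\frac2N\sum_k\chi(x_k)Y(x_k)=-\iint Y\,\frac{e^{-ilS}}{\sin S}\,\db\tilde\chi\,dt\,dy,\qquad\Big|\frac{e^{-ilS}}{\sin S}\Big|\le\frac{C}{|y|}e^{S'(ly-|y|)} .
\end{equation}
Take $Y_j=\eps^{-1}fe^{ij\varphi}$. By~\eqref{eq:apriori}, the integrand is at most
\[
C|y|^4\exp\big(S'|y|\,[\theta_N-1\pm(l-j\theta_N)]\big),
\]
where $\pm$ is the sign of $y$. We apply dominated convergence in three cases.
\begin{itemize}
\item Let $j=l=1$. The lower half-plane contributes $o(1)$, since $\theta<1$. In the upper half-plane $Y_1e^{-iS}/\sin S\to-2i\psi$. By Stokes' theorem, $\Sigma(Y_1)\to\langle\psi_+,\chi\rangle$.
\item Let $\theta(t_0)$ be irrational, and let $j\ge3$ be odd and not in $\Lambda(\theta(t_0))$. Then $\dist(j\theta(t_0),2\Z)>\theta(t_0)$, so some odd $l$ has $|l-j\theta(t_0)|<1-\theta(t_0)$. If $J$ is small, the exponent is at most $-cN|y|$, and $\Sigma(Y_j)\to0$.
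\item Let $\lambda=0$ and $j\ge3$, and take $l=1$. The exponent is $-(j-1)(L-W)$ for $y>0$ and at most $-cN|y|$ for $y<0$. Again $\Sigma(Y_j)\to0$.
\end{itemize}
Formula~\eqref{eq:CP} also gives $\Sigma(e^{ij\varphi})\to0$ for every $j\ge1$. If $\lambda=0$, take $l=1$ and argue as in the last case. If $\lambda>0$, first cut $\chi$ off near the finitely many points where $j\theta\in2\Z$, at an arbitrarily small cost. On each remaining interval take $l$ with $|l-j\theta|<1$. Thus the values $\varphi(x_k)$ become equidistributed modulo $2\pi$ with respect to the weight $\chi$.

Let $p^*(u)=\cos u$ for the first claim in~\eqref{eq:bdry}. For the second, let $p^*$ be given by Lemma~\ref{lem:A} with $\theta=\theta(t_0)$, and choose $J$ to suit its finitely many harmonics. The numbers $f(x_k)/\eps$ lie in $[-1,1]$. So for each real $\gamma$,
\[
\re\big(e^{i\gamma}\langle\psi_+,\chi\rangle\big)=\lim\Sigma\big(\eps^{-1}f\,p^*(\varphi+\gamma)\big)\le\lim\frac2N\sum_k\chi(x_k)|p^*(\varphi(x_k)+\gamma)|=M\int\chi\,dt,
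\]
where $M=\frac1{2\pi}\int_0^{2\pi}|p^*|$. Hence $\psi_+$ is a function bounded by $M$ on $J$.

Now choose $0\le\chi\le1$ with $\chi=1$ near $t_0$. Apply the Cauchy--Pompeiu formula to $\tilde\chi\psi$ in the upper half-plane at the points $z$ and $\bar z$, and subtract. Near $t_0$, this shows that $\psi(z)$ is the Poisson integral of $\chi\psi_+$ plus $\mathcal O(y)$. So $\limsup|\psi|\le M$ at $t_0$. As $v(\bar z)=v(z)$, this proves~\eqref{eq:bdry}.

\medskip\noindent\emph{Step 3: the maximum principle.}
Since $2/\pi<1$, the function $v^+=\max(v,0)$ vanishes near $(-b_0,b_0)$, and so it is subharmonic in $E_\rho\setminus\{\pm b_0\}$. Average~\eqref{eq:apriori} over the disk with center $z$ and radius $|z\mp b_0|/2$. This gives $v^+(z)\le C+5\log(1/|z\mp b_0|)$ near $\pm b_0$. The positive harmonic function $\re\big[(\frac{z+b_0}{z-b_0})^{1/4}+(\frac{z-b_0}{z+b_0})^{1/4}\big]$ on $\Omega$ grows faster than this, so $v\le0$ by the Phragm\'en--Lindel\"of principle.

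If $b_0<1$, the singularities of $U$ and $\log D$ at $\pm1$ cancel. In all cases, then, $v+U$ is subharmonic and bounded above in $\Omega$. By~\eqref{eq:bdry} and the lower semicontinuity of $A$, its upper limit is at most $0$ at all but countably many boundary points. The extended maximum principle~\cite[Thm.~3.6.9]{Ran} gives $v+U\le0$.

By~\eqref{eq:flux} and $\fl(v_\infty)\equiv-\kappa$, we have $v+U+g_\Omega(\cdot,\zeta)=\log|\Theta|$, where $\Theta$ is meromorphic in $\Omega$ with at most a simple pole, at $\zeta$. Lemma~\ref{lem:Rob} gives $|\Theta(x)|\le1$. Therefore $\limsup\E(x)e^{W(x)}\le e^{-U(x)-g_\Omega(x,\zeta)}$.

\subsection{The lower bound}

The function $A\circ\theta$ is lower semicontinuous, so it is an increasing limit of Lipschitz functions $A_1\ge1$ on $(-b_0,b_0)$. Both $V(x)$ and the right side of~\eqref{eq:zeta} pass to the limit. It is therefore enough to prove the lower bound with one such $A_1$ in place of $A\circ\theta$ in the definitions of $V$, $U$, and $\zeta$.

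\medskip\noindent\emph{Step 1: the amplitude.}
Let $w_b(z)=(z+\sqrt{z^2-b^2})/b$, with $|w_b|>1$ off $[-b,b]$, and let $w=w_{b_0}$. Choose $\gamma_N\equiv\|\nu\|$ modulo $1$ with $\gamma_N\to\gamma$, so that $\gamma\equiv-\kappa$. By~\eqref{eq:flux}, there is an analytic function $P_\infty$ on the annular domain $w(\Omega)$, real on the real axis, with
\[
|P_\infty(w)|=|w|^{-\gamma}D^{-1}e^{-U-g_\Omega(\cdot,\zeta)} .
\]
Because $A_1$ is Lipschitz, $(w^2-1)P_\infty$ is continuous on the closure. Multiply $P_\infty$ by
\[
(1-\delta)^{24}\Big(\frac{w^2-1}{w^2-1+\delta}\Big)^{23}.
\]
This factor has modulus at most $1-\delta$ for $|w|\ge1$, and it tends to $1$ at $w(x)$ as $\delta\to0$. The product is $(w^2-1)^{22}$ times a function that is analytic inside and continuous on the closure. By Mergelyan's theorem for a doubly connected domain, that function is a uniform limit of real Laurent polynomials. We obtain a real Laurent polynomial $P$, divisible by $(w^2-1)^{22}$, such that
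\begin{equation}\label{eq:P}
|w|^\gamma|P(w)|<1\ \text{ on the ellipse},\qquad 2D|P(w)|<A_1\ \text{ on the slit},
\end{equation}
and such that $|P(w(x))|$ is as close as we like to $|P_\infty(w(x))|$.

\medskip\noindent\emph{Step 2: a function that is almost analytic.}
By the choice of $\gamma_N$, there is an analytic function $u_0$ on $E_\rho\setminus[-b,b]$, real on the real axis, with
\[
|u_0|=|B|\,e^{G^\nu}|w_b|^{\gamma_N}|P(w_b)| .
\]
It vanishes at all nodes with $|x_k|>b$. By~\eqref{eq:DN}, the real constant in $\varphi$ can be fixed so that
\[
u_0=\eps(1-e^{2iS})e^{-i\varphi}\Psi_N\quad(y>0),\qquad\Psi_N=D_N\,w_b^{\gamma_N}P(w_b).
\]
Continue $\Psi_N$ analytically from above across $(-b,b)$. In a lens $|y|\le c_0(b^2-t^2)$ with $c_0$ small, we have $|\Psi_N(t+iy)|\le C(b^2-t^2)^{11}$. On the real axis, with both functions extended by zero, $\Psi_N$ converges uniformly to the boundary value $\Psi$ of $Dw^\gamma P(w)$ from above.

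Let $\chi_N$ be a smooth function of $y/(b^2-t^2)$ that equals $1$ near $(-b,b)$ and vanishes outside the lens, with the same profile for all $N$. With $\Psi_N^*(z)=\overline{\Psi_N(\bar z)}$, put
\[
u_1=\eps\big(e^{-i\varphi}\Psi_N+e^{i\varphi}\Psi_N^*\big),\qquad u=(1-\chi_N)u_0+\chi_Nu_1 .
\]
The function $u$ is bounded, and it is smooth except at $\pm b$, where it tends to $0$. In the lens,
\[
|u_1-u_0|\le C(b^2-t^2)^{11}e^{-W}\big(e^{-2S'|y|}+e^{-2(L-W)}\big).
\]
Where $\nabla\chi_N\ne0$, $|y|$ is comparable to $b^2-t^2$ and $|\nabla\chi_N|\le C/|y|$. Hence
\begin{equation}\label{eq:dbar}
|\db u|\le|y|^{10}e^{-W}\epsilon_N(z),\qquad0\le\epsilon_N\le C,\qquad\epsilon_N(z)\to0\ \text{ for }y\ne0 .
\end{equation}
Uniformly over all nodes, $u(x_k)/\eps=2|\Psi|\cos(\varphi-\arg\Psi)+o(1)$, where the main term is read as $0$ for $|x_k|\ge\min(b,b_0)$.

\medskip\noindent\emph{Step 3: flattening the peaks.}
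The amplitude $2|\Psi|$ may exceed $1$. However, by~\eqref{eq:P} and~\eqref{eq:A}, each $t_0\in[-b_0,b_0]$ has a neighborhood $J$ and a polynomial
\[
p(u)=\cos u+\sum_{j\in\Lambda(\theta(t_0))}a_j\cos ju\qquad\text{with}\qquad\sup_J2|\Psi|\,\|p\|_\infty<1 .
\]
If $2|\Psi(t_0)|<1$, we take $p=\cos$. This covers $t_0=\pm b_0$, and it covers every $t_0$ if $\lambda=0$. Otherwise we shrink $J$ so that $\bar J\subset(-b_0,b_0)$, $\Psi\ne0$ on $\bar J$, and each $j$ occurring in $p$ has an even $l$ with $|j\theta-l|<\theta$ on $\bar J$. Take a finite smooth partition of unity $\{\varrho_i\}$ subordinate to such neighborhoods, with polynomials $p_i$. For some $\delta'>0$,
\[
\Big|\sum_i\varrho_i\,2|\Psi|\,p_i(\varphi-\arg\Psi)\Big|\le1-\delta' .
\]
This sum differs from $2|\Psi|\cos(\varphi-\arg\Psi)$ by finitely many terms $\chi\,e^{\pm ij\varphi}$. Each $\chi$ is smooth, independent of $N$, and supported in one of the shrunken neighborhoods. For each such term, add
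\[
\eps\,\tilde\chi\,e^{\pm i(j\varphi-lS)}
\]
to $u$. Since $l$ is even, the added function equals $\eps\chi e^{\pm ij\varphi}$ at the nodes. Since $|j\theta_N-l|\le\theta_N-c$ on its support, its $\db$ derivative is at most $C|y|^{10}e^{-W}e^{-cN|y|}$. The new $u$ therefore still satisfies~\eqref{eq:dbar}, and it equals $u_0$ near $x$ and near the ellipse. It also has $|u(x_k)|\le(1-\delta'+o(1))\eps$ at all nodes.

\medskip\noindent\emph{Step 4: restoring analyticity.}
Let $f_0$ be as in Lemma~\ref{lem:f0}, and put
\[
f=u-f_0\,\Xi,\qquad\Xi(z)=\frac1\pi\iint\frac{\db u(z')}{f_0(z')}\,\frac{dA(z')}{z-z'},
\]
where $dA$ is area measure. By~\eqref{eq:dbar} and the lower bound on $|f_0|$, we have $|\db u/f_0|\le C\epsilon_N$. This tends to $0$ in $L^3$, so $\Xi\to0$ uniformly by H\"older's inequality. Also $\db f=0$ off $\pm b$ in the sense of distributions. So $f$ is analytic by Weyl's lemma, the points $\pm b$ being removable because $f$ is bounded.

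By Lemma~\ref{lem:f0}, the correction $f_0\Xi$ is $o(1)$ in $E_\rho$, $o(\eps)$ at the nodes, and $o(e^{-W(x)})$ at $x$. Together with~\eqref{eq:P} and the maximum principle, this shows that $f$ is feasible for large $N$. By Lemma~\ref{lem:grid},
\[
|f(x)|e^{W(x)}\to D(x)\,w(x)^\gamma\,|P(w(x))|,
\]
which is as close as we like to $e^{-U(x)-g_\Omega(x,\zeta)}$. Lemma~\ref{lem:dual} completes the proof of Theorem~\ref{thm:sharp}. \qed

\appendix
\section{Two extremal lemmas}

\begin{lemma}\label{lem:A}
The function $A$ is lower semicontinuous, and $1\le A\le4/\pi$. For each $\theta\in[0,1)$ and $\delta>0$ there is a finite real sum $p^*(u)=\cos u+\sum d_j\cos ju$, over odd $j\ge3$ outside $\Lambda(\theta)$, with $\frac1{2\pi}\int_0^{2\pi}|p^*|\le\frac12A(\theta)+\delta$.
\end{lemma}
\begin{proof}
Membership of $j$ in $\Lambda(\theta)$ is an open condition on $\theta$, and the sums in~\eqref{eq:A} are finite. This gives the semicontinuity. The bounds follow by taking $\cos u$ in~\eqref{eq:A} and by integrating against $\cos u$.

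By the Hahn--Banach and Riesz theorems, there is a real measure on the circle, of total variation $A(\theta)$, that integrates $\cos u$ to $1$ and annihilates $\cos ju$ for $j\in\Lambda(\theta)$. By averaging, we may take it to be even and to change sign under $u\mapsto u+\pi$. Its Fej\'er means have $L^1$ norm at most $A(\theta)$. They contain only odd cosines outside $\Lambda(\theta)$, and their first coefficient tends to $1/\pi$. Rescale one of high order.
\end{proof}

The second lemma, with its proof, is Robinson's~\cite{Rob}.

\begin{lemma}\label{lem:Rob}
Let $\Theta$ be meromorphic in $\Omega$ with at most one pole, which is simple and lies in $(-a,-b_0)$. If $\limsup|\Theta|\le1$ at every boundary point, then $|\Theta|\le1$ on $(b_0,a)$.
\end{lemma}
\begin{proof}
Suppose that $|\Theta(x)|>1$ for some $x\in(b_0,a)$. Rotate so that $\Theta(x)>1$, and average with $\overline{\Theta(\bar z)}$ so that $\Theta$ is real on the real axis. By the maximum principle, a pole is still present. By the argument principle, $\Theta$ takes each value of modulus greater than $1$ exactly once. By the intermediate value theorem on the two sides of the pole, each such real value is already taken on $(-a,-b_0)$. This is a contradiction.
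\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} B.~Adcock and A.~Shadrin, Fast and stable approximation of analytic functions from equispaced samples via polynomial frames, Constr. Approx., 57 (2023), 257--294.
\bibitem{BR} V.~S. Buyarov and E.~A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, Sb. Math., 190 (1999), 791--802.
\bibitem{CR} D.~Coppersmith and T.~J. Rivlin, The growth of polynomials bounded at equally spaced points, SIAM J. Math. Anal., 23 (1992), 970--983.
\bibitem{DT} L.~Demanet and A.~Townsend, Stable extrapolation of analytic functions, Found. Comput. Math., 19 (2019), 297--331; arXiv:1605.09601.
\bibitem{DS} P.~D. Dragnev and E.~B. Saff, Constrained energy problems with applications to orthogonal polynomials of a discrete variable, J. Anal. Math., 72 (1997), 223--259.
\bibitem{GH} Y.~Grabovsky and N.~Hovsepyan, Explicit power laws in analytic continuation problems via reproducing kernel Hilbert spaces, Inverse Problems, 36 (2020); arXiv:1907.13325.
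\bibitem{Hor} L.~H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.
\bibitem{MM} K.~T.-R. McLaughlin and P.~D. Miller, The $\db$ steepest descent method for orthogonal polynomials on the real line with varying weights, Int. Math. Res. Not. (2008).
\bibitem{MR} C.~A. Micchelli and T.~J. Rivlin, A survey of optimal recovery, in Optimal Estimation in Approximation Theory, Plenum, 1977, 1--54.
\bibitem{O1} K.~Yu. Osipenko, Best approximation of analytic functions from information about their values at a finite number of points, Math. Notes, 19 (1976), 17--23.
\bibitem{O2} K.~Yu. Osipenko, Best methods for approximating analytic functions given with an error, Math. USSR-Sb., 46 (1983), 353--374.
\bibitem{O3} K.~Yu. Osipenko, Heins' problem and optimal extrapolation of analytic functions prescribed with an error, Math. USSR-Sb., 54 (1986), 551--559.
\bibitem{PTK} R.~B. Platte, L.~N. Trefethen, and A.~B.~J. Kuijlaars, Impossibility of fast stable approximation of analytic functions from equispaced samples, SIAM Rev., 53 (2011), 308--318.
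\bibitem{R1} E.~A. Rakhmanov, Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable, Sb. Math., 187 (1996), 1213--1228.
\bibitem{R2} E.~A. Rakhmanov, Bounds for polynomials with a unit discrete norm, Ann. of Math., 165 (2007), 55--88.
\bibitem{Ran} T.~Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.
\bibitem{Rob} R.~M. Robinson, Analytic functions in circular rings, Duke Math. J., 10 (1943), 341--354.
\bibitem{Tot} V.~Totik, Weighted Approximation with Varying Weight, Lecture Notes in Math. 1569, Springer, 1994.
\bibitem{Tre} L.~N. Trefethen, Quantifying the ill-conditioning of analytic continuation, BIT, 60 (2020), 901--915.
\bibitem{Wid} H.~Widom, Extremal polynomials associated with a system of curves in the complex plane, Adv. Math., 3 (1969), 127--232.
\end{thebibliography}

\end{document}
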